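# The Optimal Advantage of Grover-search Based Learning with Noisy Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

Grover search is a main source of provable quantum advantage in classification. The known quadratic savings in data queries assume correct labels, which leaves two questions. How much of the saving survives when labels are noisy? And can a different quantum method recover what is lost? We answer both for classes of VC dimension $d$, target error $\epsilon$, and labels flipped with probability at most $\eta\le1/4$. We give a Grover-search based training scheme and a lower bound for all quantum learners. Together they show that the optimal number of queries is
$$\Theta\!\left(\frac{d\sqrt\eta}{\epsilon}\cdot\frac{\log(1/\epsilon)}{\log(1/\eta)}\right)$$
whenever $\eta\ge\epsilon\log^6(1/\epsilon)$ and $d\ge3\log(e/\eta)$. The advantage over the best classical learner is then a factor $\Theta(1/\sqrt\eta)$. At any fixed positive noise rate only a constant factor remains, already for $d=3$. The bounds hold both for a stored training set of any size and for a state-preparation unitary with its inverse.

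## 1. Introduction

A quantum learner can examine its training data in superposition, so it can find rare, informative examples faster than a classical learner. The Grover-search based learning scheme (GBLS) of Du, Hsieh, Liu and Tao [1] applies this idea to binary classification. A variational classifier raises a flag qubit, and the flag drives a Grover search [2]. Their main theorem implies that a designated example among $K$ can be located with $O(\sqrt K)$ queries. It assumes a classifier that already labels the examples correctly, and it does not bound the cost of obtaining one.

We study the cost of the whole learning task. Let $X$ be a finite set and let $\mathcal C\subseteq\{0,1\}^X$ have VC dimension at most $d$. An example $z=(x,y)\sim P$ has its input drawn from an unknown distribution $D$. Its label satisfies
$$\Pr[y\ne c(x)\mid x]\le\eta\tag{1}$$
for an unknown $c\in\mathcal C$. This is bounded, or Massart, noise [3]. Given $\epsilon$ and $\eta$, the learner must output, with probability at least $2/3$, a rule $h$ with $\mathrm{er}(h):=D(h\ne c)\le\epsilon$. We consider two kinds of access, and allow controlled queries in both.

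* **Stored training set.** The learner chooses $N$ and queries $|i,b\rangle\mapsto|i,b\oplus z_i\rangle$, where $z_1,\dots,z_N$ are independent examples. The loading unitary of GBLS costs $O(1)$ such queries.
* **State preparation.** The learner queries $U$ and $U^\dagger$, where $U$ is any unitary that maps a known state to $\sum_{x,y}\sqrt{P(x,y)}|x,y\rangle$.

In either model, $Q(d,\epsilon,\eta)$ denotes the least $T$ such that every class of VC dimension at most $d$ has a $T$-query learner. Logarithms are natural.

Amplitude amplification has been used to train perceptrons [4] and margin classifiers [5], and to accelerate boosting [6]. For general classes, copies of quantum examples give no advantage [7], and neither does $U$ without $U^\dagger$ [8]. The strongest general positive result we know is the following.

**Theorem 1 (Salmon, Strelchuk and Gur [9]).** *In the state-preparation model with $\eta=0$ and a small constant failure probability, $O(d\log^9(1/\epsilon)/\sqrt\epsilon)$ queries suffice and $\Omega(d/\sqrt\epsilon)$ are necessary.*

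Whether this advantage extends beyond correct labels is asked, for the agnostic setting, in [8, 10]. Two obstacles appear already under (1). First, the algorithm behind Theorem 1 searches for misclassified examples. When $\eta\gg\epsilon$, nearly all examples misclassified by a good rule may be flipped ones. Second, general methods for deriving quantum query bounds from sample bounds, such as simulation by copies [11] and moment matching [12], lose a polynomial factor. They cannot show that an advantage is absent.

We overcome both obstacles. Put
$$\zeta=\eta+\epsilon,\qquad m^*=\frac d\epsilon\cdot\frac{\log(1/\epsilon)}{\log(1/\zeta)}.$$
The classical sample complexity is $\Theta(m^*)$ (Section 2.3).

**Theorem 2.** *There is an absolute constant $\epsilon_0>0$ such that the following holds in both models, for $\epsilon\le\epsilon_0$ and $0\le\eta\le1/4$.*

*(a) For every $d\ge1$, $\;Q=O\big(\sqrt\zeta\,m^*+d\log^3(1/\epsilon)/\sqrt\epsilon\big)$.*

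*(b) If $d\ge3\log(e/\zeta)$, then $Q=\Omega(\sqrt\zeta\,m^*)$.*

*(c) If $\eta>0$ is fixed and $d\ge3$, then $Q=\Theta(d\log(1/\epsilon)/\epsilon)$, with constants depending only on $\eta$.*

Parts (a) and (b) agree up to absolute constants when $\eta\ge\epsilon\log^6(1/\epsilon)$. For smaller $\eta$ they differ by at most $O(\log^3(1/\epsilon))$.

The idea behind the upper bound is to use Grover search to repair labels before boosting. The lower bound compares a run on the true data with a run on data whose labels carry no information. We show that the first is close to the second reweighted by a truncated likelihood ratio. This comparison is our main technical contribution. It is carried out in the recording framework of Zhandry, and of Hamoudi and Magniez [13]. Its hypotheses are pairwise correlation bounds like those used for statistical queries [14].

## 2. Grover-filtered learning scheme

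Section 2.1 describes training, Section 2.2 describes prediction, and Section 2.3 compares the scheme with classical learners.

### 2.1. Implementation

The quantum part of the scheme is a single primitive. For a known function $w:X\times\{0,1\}\to[0,1]$, the experiment $\mathrm{Filter}(w,n)$ draws $n$ fresh examples and keeps each example $z$ independently with probability $w(z)$. It returns the multiset of kept examples. Write $\bar w=\mathbb E_Pw$.

**Lemma 1.** *In either model, for $\delta\le1/2$, a quantum procedure can be coupled with $\mathrm{Filter}(w,n)$ so that their outputs agree on an event of probability at least $1-\delta$. Its expected number of queries on this event is*
$$O\big(n\sqrt{\bar w}+\sqrt n\,\delta^{-1}\log(1/\delta)\big).$$

The classical part is empirical risk minimization (ERM), which returns a member of $\mathcal C$ with the fewest mistakes on a given multiset.

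The routine $\mathrm{Boost}(\alpha)$ is a form of boosting by filtering with capped weights [15]. Set $\theta=\lceil\log_2(1/\alpha)\rceil$. For $t=0,\dots,4\theta-1$, let $k_t(z)$ be the number of rules among $f_1,\dots,f_t$ that misclassify $z$, and compute
$$w_t(z)=\min\{1,2^{k_t(z)-\theta}\},\qquad f_{t+1}=\mathrm{ERM}\big(\mathrm{Filter}(w_t,\lceil d\log(1/\alpha)/\alpha\rceil)\big).$$
The routine returns the majority vote of these $4\theta$ rules.

Let $\Lambda=d\log(1/\epsilon)$. If $\eta\le\epsilon$, the scheme runs $\mathrm{Boost}(\epsilon)$. If $\eta>2^{-16}$, it runs ERM on $\lceil\Lambda/\epsilon\rceil$ examples. Otherwise it has three stages.

1. **Pilot.** If $\eta\le\sqrt\epsilon$, let $g=\mathrm{Boost}(\eta)$. Otherwise let $g$ be the ERM of $\lceil\eta\Lambda/\epsilon\rceil$ examples.
2. **Repair.** Set $w(x,y)=\mathbb 1[y\ne g(x)]$ and $n=\lceil\Lambda/(\epsilon\log(1/\eta))\rceil$. Run ERM on the union of $\mathrm{Filter}(w,n)$ and $\lceil\sqrt\eta\,n\rceil$ unfiltered examples. Do this three times independently, and let $f$ be the majority vote.
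3. **Boost.** Run $\mathrm{Boost}(\epsilon)$ with every label replaced by $\tilde y=\mathrm{Maj}(f(x),g(x),y)$.

Neither $f$ nor $g$ needs to have error close to $\epsilon$. Stage 2 ensures that any two of $f(x)$, $g(x)$ and $y$ are wrong together with probability $O(\epsilon)$. It is cheap because its filter keeps only an $O(\eta)$ fraction of the examples. Appendix A proves Lemma 1 and Theorem 2(a).

### 2.2. Prediction

A new input is classified by a majority vote of $O(\log(1/\epsilon))$ members of $\mathcal C$. As in GBLS, prediction needs neither a search nor access to the training data.

### 2.3. Advantage over classical learners

**Proposition 1.** *For $\epsilon\le\epsilon_0$ and $\eta\le1/4$, the classical sample complexity, in the worst case over classes of VC dimension at most $d$, is $\Theta(m^*)$.*

This baseline is known for $\eta=0$ [16] and for constant $\eta$ [3]. Appendix C includes a proof for the whole range. Table 1 gives the comparison.

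| Noise bound | Classical | Quantum | Source of quantum bound |
|---|---|---|---|
| $\eta=0$ | $\Theta(d/\epsilon)$ | $\tilde\Theta(d/\sqrt\epsilon)$ | [9] |
| $\eta=\epsilon^\alpha$, fixed $0<\alpha<1$ | $\Theta(d/\epsilon)$ | $\Theta(d/\epsilon^{1-\alpha/2})$ | Theorem 2(a, b) |
| fixed $\eta>0$ | $\Theta(d\log(1/\epsilon)/\epsilon)$ | $\Theta(d\log(1/\epsilon)/\epsilon)$ | Theorem 2(c) |

*Table 1. Optimal query counts, under the conditions on $d$ in Theorem 2.*

## 3. Optimality of the scheme

The lower bounds rest on a general theorem about identifying a distribution from stored samples. It is proved in Appendix B.

**Theorem 3.** *Let $\mu$ have full support on a finite set $Z$, and let $\mu_a=r_a\mu$, $a=1,\dots,M$, be distributions with $r_a\le B$. Fix $s>0$ and $R\ge1$. Put $\phi_a=r_a-1$ and $\xi_a=\max(1,r_a)^{1+s}-1$. Suppose that, in $L^2(\mu)$ and for all $a\ne b$,*
$$\|\phi_a\|^2\le\beta,\quad|\langle\phi_a,\phi_b\rangle|\le\lambda,\quad\langle\xi_a,\xi_b\rangle\le\Gamma^2,\quad R^{1+s}\|\xi_a\|^2\le M\Gamma^2 .$$
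*Let $a$ be uniformly random, and let an algorithm make $T$ quantum queries to $N$ independent samples from $\mu_a$. For every $N$, its probability $p$ of outputting $a$ satisfies*
$$\sqrt p\le\sqrt{R/M}+2Te^{4\Gamma T}\sqrt\kappa,\qquad\kappa=2\lambda+2\beta R/M+8\beta(B/R)^s .$$

**Stored training sets.** Appendix C applies the theorem to hyperplanes over a field of size about $1/\epsilon$. These are pairwise independent, so $\lambda=0$. The resulting bound covers every choice of encoding, ansatz, loss and optimizer in a scheme such as GBLS, provided all accesses to the data are counted.

**State preparation.** The state $\sum\sqrt{P(x,y)}|x,y\rangle$ has no index register, so it may allow interference that a stored set does not. Appendix D shows that input-dependent noise rates remove this benefit.

**Variational classifiers.** The prediction rule of GBLS has the form $x\mapsto\mathbb 1[\langle x|E|x\rangle\ge1/2]$ with $0\preceq E\preceq I$. Let $\mathcal V_n$ be the class of all such rules on inputs amplitude-encoded in $n$ qubits.

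**Corollary 1.** *Fix $n\ge3$ and $0<\eta\le1/4$. Learning $\mathcal V_n$ from a stored training set requires $\Omega\big(\epsilon^{-1+3/(2^{n+1}-4)}\big)$ queries.*

For five qubits this is $\Omega(\epsilon^{-0.95})$, whereas $O(\epsilon^{-1}\log(1/\epsilon))$ classical examples suffice.

## 4. Discussion and Conclusion

We have determined how label noise reduces the query advantage of quantum classification. The advantage is quadratic, up to logarithms, while $\eta\le\epsilon$. It then falls as $1/\sqrt\eta$, and Grover search attains the optimum. This differs from the failure of search with a faulty oracle [17], because our oracles are perfect unitaries and the noise lies in the data.

The results have three limits. First, we count queries, and ERM over a circuit class may be computationally hard. Second, the lower bounds in Theorem 2 are worst-case over classes, and in the state-preparation model they use noise rates that vary with the input. Third, we do not determine the exact order when $\eta\to0$ with $d<3\log(e/\zeta)$, or the logarithmic factors when $\eta<\epsilon\log^6(1/\epsilon)$.

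## References

[1] Y. Du, M.-H. Hsieh, T. Liu, D. Tao, A Grover-search based quantum learning scheme for classification, arXiv:1809.06056.

[2] L. Grover, A fast quantum mechanical algorithm for database search, STOC 1996.

[3] P. Massart, É. Nédélec, Risk bounds for statistical learning, Ann. Statist. 34 (2006).

[4] N. Wiebe, A. Kapoor, K. Svore, Quantum perceptron models, arXiv:1602.04799.

[5] T. Li, S. Chakrabarti, X. Wu, Sublinear quantum algorithms for training linear and kernel-based classifiers, arXiv:1904.02276.

[6] A. Izdebski, R. de Wolf, arXiv:2009.08360; A. Abbas, Y. Chen, T. Nguyen, R. de Wolf, arXiv:2510.05089.

[7] S. Arunachalam, R. de Wolf, Optimal quantum sample complexity of learning algorithms, JMLR 19 (2018).

[8] N. Isogai, S. Yoshida, M. Murao, Advantage of sample complexity in quantum PAC learning requires inverse access to state-preparation unitaries, arXiv:2609.38403.

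[9] W. Salmon, S. Strelchuk, T. Gur, Provable advantage in quantum PAC learning, arXiv:2309.10887.

[10] S. Chatterjee, The quantum learning menagerie, arXiv:2602.01054.

[11] E. Tang, J. Wright, M. Zhandry, Conjugate queries can help, preprint.

[12] C. Kayal, F. Magniez, S. Sen, D. Szabó, Quantum query lower bounds from classical moment matching, arXiv:2611.05117.

[13] M. Zhandry, CRYPTO 2019; Y. Hamoudi, F. Magniez, TQC 2021.

[14] V. Feldman, E. Grigorescu, L. Reyzin, S. Vempala, Y. Xiao, Statistical algorithms and a lower bound for detecting planted cliques, J. ACM 64 (2017).

[15] R. Schapire, Mach. Learn. 5 (1990); C. Domingo, O. Watanabe, COLT 2000; R. Servedio, JMLR 4 (2003).

[16] S. Hanneke, The optimal sample complexity of PAC learning, JMLR 17 (2016).

[17] O. Regev, L. Schiff, Impossibility of a quantum speed-up with a faulty oracle, ICALP 2008.

[18] G. Brassard, P. Høyer, M. Mosca, A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. 305 (2002).

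[19] M. de Graaf, R. de Wolf, On quantum versions of the Yao principle, STACS 2002.

[20] I. Aden-Ali, M. Høgsgaard, K. G. Larsen, N. Zhivotovskiy, Majority-of-three: the simplest optimal learner?, arXiv:2403.08831.

[21] T. Giurgica-Tiron, A. Bouland, Pseudorandomness from subset states, preprint (2023); F. G. Jeronimo, N. Magrafta, P. Wu, Pseudorandom and pseudoentangled states from subset states, preprint (2023).

[22] S. Lloyd, M. Mohseni, P. Rebentrost, Nat. Phys. 10 (2014); S. Kimmel, C. Lin, G. H. Low, M. Ozols, T. Yoder, npj Quantum Inf. 3 (2017).

## Appendix A. Proof of Theorem 2(a)

**Proof of Lemma 1.** Suppose a circuit raises a flag with probability $\sin^2\vartheta$. By [18], $O(\Delta^{-1}\log(1/\delta))$ uses estimate $\vartheta$ within $\Delta$, except with probability $\delta/2$. Also, $O(1/\sin\vartheta)$ expected uses produce a sample conditioned on the flag.

*Stored set.* Take $n$ unused indices and independent uniform $u_i\in[0,1]$. Mark $i$ if $u_i<w(z_i)$, and let $k$ be the number of marked indices. Estimating $\sqrt k$ within 1 gives a bound $\bar k$ with $k\le\bar k=O(k+1)$. Given such a bound, $O(\sqrt{n\bar k})$ queries find all marked indices with certainty [19]. Since $\mathbb Ek=n\bar w$, Jensen's inequality gives the claim.

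*State preparation.* Rotate a flag qubit so that it is raised with probability $w(z)$. Then $\sin^2\vartheta=\bar w$. Obtain $\hat\vartheta$ with $\Delta=\delta/(2\sqrt n)$, draw $\hat k\sim\mathrm{Bin}(n,\sin^2\hat\vartheta)$, and produce $\hat k$ flagged samples. By the fidelity bound, the law of $\hat k$ is within total variation distance
$$\sqrt{1-\cos^{2n}(\hat\vartheta-\vartheta)}\le\sqrt n\,\Delta=\delta/2$$
of $\mathrm{Bin}(n,\bar w)$. Couple the two counts. On the event that they agree, the samples have expected cost $O(n\bar w/\sqrt{\bar w})$. ∎

We next need deviation bounds, obtained by standard symmetrization. Put $\ell(t)=d\log(e+et/d)$. By Sauer's lemma, $\mathcal C$ has at most $e^{\ell(t)}$ patterns on $t$ points. Below, a draw consists of an example and the coin that decides whether it is kept.

**Lemma 2.** *Let $W$ be an event of probability at most $p$ for one draw. Among $n$ draws, let $K_f$ count those in $W$ with $f(x)\ne c(x)$, and put $\bar K_f=\mathbb EK_f$. With maxima taken over $f\in\mathcal C$:*

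*(i) $\mathbb E\max(\bar K_f-\frac32K_f)$ and $\mathbb E\max(K_f-\frac32\bar K_f)$ are both at most $4\ell(2np)$.*

*(ii) For every integer $k\ge8$, $\;\mathbb E\max(K_f-k\bar K_f)\le2\ell((k+1)n)/\log k$.*

*Proof.* (i) By Jensen's inequality, both quantities are at most $\mathbb E\max(K'_f-\frac32K_f)$, where $K'_f$ uses an independent sample. Pair the two samples, condition on the pairs, and swap each pair at random. A pair contributes $0$, or $-\frac12$, or a uniform element of $\{1,-\frac32\}$. Since $(e^{1/4}+e^{-3/8})/2<1$, we have $\mathbb E\exp((K'_f-\frac32K_f)/4)\le1$. The conditional expected maximum is therefore at most $4\ell(t)$, where $t$ counts the draws in $W$. Concavity of $\ell$ gives (i).

(ii) Replace $k\bar K_f$ by the count in $kn$ further draws. Condition on $n$ groups of $k+1$ draws, with the original draw uniform in each group. A group with $j$ counted members contributes $2-j$ with probability $j/(k+1)$, and $-j$ otherwise. At $\tau=\frac12\log k\ge1$, its exponential moment is
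$$e^{-\tau j}\Big(1+\frac{j(k-1)}{k+1}\Big)\le e^{j(1-\tau)}\le1 .$$
Conclude as in (i). ∎

In a sample given to ERM, let $K_f^+$ and $K_f^-$ count the correctly and incorrectly labelled examples with $f(x)\ne c(x)$. The ERM rule makes no more mistakes than $c$, so it satisfies
$$K_f^+\le K_f^-.\tag{2}$$
For $n$ unfiltered examples, $\bar K_f^+\ge\frac34n\,\mathrm{er}(f)$ and $\bar K_f^-\le\frac14n\,\mathrm{er}(f)$. Apply Lemma 2(i) to both sides of (2). Since $\frac34>\frac94\cdot\frac14$, we obtain
$$\mathbb E\,\mathrm{er}(\mathrm{ERM})=O(\ell(2n)/n).\tag{3}$$

**Lemma 3.** *Let the labels be arbitrary, with $\Pr[y\ne c(x)]=\nu$. Then $\mathrm{Boost}(\alpha)$ has expected error $O(\nu+\alpha)$. The sum of $n\sqrt{\bar w}$ over its calls has expectation $O(d\log^{5/2}(1/\alpha)\sqrt{\nu+\alpha}/\alpha)$.*

*Proof.* Let $\varphi(k)=2^{k-\theta}$ for $k\le\theta$, and $\varphi(k)=1+k-\theta$ for $k\ge\theta$. Put $\Phi_t=\mathbb E_P\varphi(k_t)$. Then $\Phi_0\le\alpha$ and $\bar w_t\le\Phi_t$. Moreover,
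$$\Phi_{t+1}-\Phi_t=\mathbb E_P\big[w_t\,\mathbb 1[f_{t+1}(x)\ne y]\big]\le\nu+\bar K^+_{f_{t+1}}/n .$$
By (2), $K^+_{f_{t+1}}$ is at most the number of wrong labels drawn, which has mean $n\nu$. Lemma 2(i) then bounds the expected increment by $\frac52\nu+O(\alpha)$. Hence $\mathbb E\Phi_t=O(\theta(\nu+\alpha))$ for all $t\le4\theta$.

If the final vote misclassifies $z$, then $k_{4\theta}(z)\ge2\theta$, so $\varphi(k_{4\theta}(z))\ge\theta$. The vote thus differs from $y$, and hence from $c$, with expected probability $O(\nu+\alpha)$. The second claim follows from $\bar w_t\le\Phi_t$ and Jensen's inequality. ∎

**Lemma 4.** *Let $\epsilon\le\eta\le2^{-16}$. Run Stage 2 with any fixed $\{0,1\}$-valued filter $w$, and put $G=\{x:w(x,c(x))=1\}$. Then*
$$\eta\,\mathbb E\,\mathrm{er}(f)=O(\epsilon),\qquad\mathbb E\,D(G\cap\{f\ne c\})=O(\epsilon).$$

*Proof.* Let $f_1$ be one of the three ERM rules, with counts $K^\pm$ in its combined sample. Lemma 2(i), applied to the unfiltered part, gives
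$$n\eta\,\mathrm{er}(f_1)\le\sqrt\eta\,(2K^++\Delta_1),\qquad\mathbb E\Delta_1=O(\Lambda).\tag{4}$$
Next apply Lemma 2(ii), with $k=\lceil\eta^{-1/4}\rceil$, to the wrong labels among all of the at most $2n$ draws. This gives
$$K^-\le2kn\eta\,\mathrm{er}(f_1)+\Delta_2,\qquad\mathbb E\Delta_2=O(\Lambda/\log(1/\eta)).$$
Since $4k\sqrt\eta\le8\eta^{1/4}\le\frac12$, these bounds and (2) imply
$$\mathbb EK^+=O\big(\eta^{1/4}\Lambda+\Lambda/\log(1/\eta)\big)=O(\epsilon n).$$
Substituting in (4), and using $\sqrt\eta\log(1/\eta)\le1$, gives $\eta\,\mathbb E\,\mathrm{er}(f_1)=O(\epsilon)$. The first claim follows.

Now fix $W\subseteq G$. Every correctly labelled draw with $x\in W$ is kept, so Lemma 2(i) gives
$$\tfrac34n\,\mathbb ED(W\cap\{f_1\ne c\})\le\tfrac32\mathbb EK^++4\ell(2nD(W)).$$
We have $d/n\le\epsilon$, and $t\log(e+b/t)$ increases in $t$. Therefore
$$\mathbb ED(W\cap\{f_1\ne c\})=O\big(\epsilon\log(e+D(W)/\epsilon)\big).\tag{5}$$

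We finish with the majority-of-three argument of [20]. Let $p(x)=\Pr[f_1(x)\ne c(x)]$ and $W_j=\{x\in G:2^{-j}<p(x)\le2^{1-j}\}$ for $j\ge1$. By (5), $t_j=D(W_j)/\epsilon$ satisfies $t_j=O(2^j\log(e+t_j))$, so $t_j=O(j2^j)$. The majority errs at $x$ with probability at most $3p(x)^2$. Its expected error on $G$ is therefore at most $3\epsilon\sum_j4^{1-j}t_j=O(\epsilon)$. ∎

**Proof of Theorem 2(a).** First suppose that the filters are exact. The case $\eta\le\epsilon$ follows from Lemma 3, and the case $\eta>2^{-16}$ follows from (3).

In the remaining case, Lemma 3 and (3) give $\mathbb E\,\mathrm{er}(g)=O(\min\{\eta,\epsilon/\eta\})$. Condition on $g$ and apply Lemma 4, where $G=\{g\ne c\}$. By (1), the repaired labels are wrong with probability
$$\nu\le D(f\ne c,\ g\ne c)+\eta\,\mathrm{er}(f)+\eta\,\mathrm{er}(g).$$
Thus $\mathbb E\nu=O(\epsilon)$, and by Lemma 3 the output has expected error $O(\epsilon)$.

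We now count queries, using Lemma 1.

* The unfiltered examples number $O(\eta\Lambda/\epsilon+\sqrt\eta\,n)=O(\sqrt\zeta\,m^*)$.
* In Stage 2, $\mathbb E\bar w\le\eta+\mathbb E\,\mathrm{er}(g)=O(\eta)$. The terms $n\sqrt{\bar w}$ contribute $O(\sqrt\zeta\,m^*)$.
* The same terms in the boosting calls contribute $O(d\log^{5/2}(1/\epsilon)/\sqrt\epsilon)$.
* There are $L=O(\log(1/\epsilon))$ calls, each of size $O(\Lambda/\epsilon)$. With $\delta=1/(100L)$, the additive terms of Lemma 1 total $O(d\log^3(1/\epsilon)/\sqrt\epsilon)$.

All couplings succeed with probability at least $0.99$. Stop the run at 100 times the bound on its expected cost, and run the scheme with $\epsilon$ divided by a large constant. Markov's inequality completes the proof. ∎

## Appendix B. Proof of Theorem 3

**Recording the samples.** Put $\mu_0=\mu$, and add an empty symbol $\bot$ to $Z$. For $0\le a\le M$, define
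$$|\mu_a\rangle=\sum_z\sqrt{\mu_a(z)}|z\rangle,\qquad v_a=|\bot\rangle-|\mu_a\rangle,\qquad S_a=I-v_av_a^{\mathsf T}.$$
Then $\|v_a\|^2=2$, and the reflection $S_a$ exchanges $|\bot\rangle$ and $|\mu_a\rangle$.

Defer all measurements, and purify the samples as $N$ cells in the state $|\mu_a\rangle^{\otimes N}$. The query $O$ is controlled by the cells in the standard basis, and we let it act trivially on $\bot$. Conjugating the computation by $S_a^{\otimes N}$ does not change its output. The cells now start empty, and each query becomes $\mathsf S_aO\mathsf S_a$, where $\mathsf S_a$ applies $S_a$ to the queried cell.

The run thus consists of $2T$ gates $\mathsf S_a$, interleaved with unitaries that do not depend on $a$. Those unitaries commute with every function of the cell contents. Let $\Psi^a$ denote the state of this run.

For cell contents $\omega$, put $L_a=\prod_{\omega_i\ne\bot}r_a(\omega_i)$. Define $\bar L_a$ in the same way from $\bar r_a=\max(1,r_a)$. We use the diagonal operators
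$$A_a=\sqrt{L_a\min(1,R/\bar L_a)},\qquad F_a=\min(\bar L_a,R)^{1+s},\qquad F=\frac1M\sum_{a=1}^MF_a .$$
They equal 1 when all cells are empty. They satisfy $F\ge1$ and
$$A_a^2\le\min(\bar L_a,R)\le F_a .$$
We will show that $\Psi^a$ is close to $A_a\Psi^0$ on average over $a$.

Fix a basis state of the algorithm, with query index $i$, and the contents of all cells except cell $i$. This defines a *block* $\mathbb C^{Z\cup\{\bot\}}$, which is invariant under $\mathsf S_a$, $A_a$ and $F$. Within a block, $\omega$ denotes the contents with cell $i$ empty, and $\omega+z$ denotes the contents with $z$ in that cell.

**Step 1: $F$ grows slowly under $\mu_0$.** We have
$$0\le F(\omega+z)-F(\omega)\le\frac1M\sum_aF_a(\omega)\xi_a(z).$$
Separating the off-diagonal and diagonal terms, the squared $L^2(\mu)$ norm of the right side is at most
$$\Gamma^2F(\omega)^2+\frac{R^{1+s}}M\max_a\|\xi_a\|^2\,F(\omega)\le2\Gamma^2F(\omega)^2 .$$
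Let $u=(\sqrt F-\sqrt{F(\omega)})v_0$. The inequality $\sqrt{t+h}-\sqrt t\le h/(2\sqrt t)$ gives $\|u\|\le\Gamma\sqrt{F(\omega)/2}$. The commutator $[\sqrt F,S_0]=v_0u^{\mathsf T}-uv_0^{\mathsf T}$ therefore has norm at most $2\Gamma\sqrt{F(\omega)}$.

Since $F\ge F(\omega)$ on the block, summing over blocks gives $\|\sqrt F\,\mathsf S_0\Psi\|\le(1+2\Gamma)\|\sqrt F\Psi\|$ for every $\Psi$. Hence, throughout the run,
$$\|\sqrt F\,\Psi^0\|\le e^{4\Gamma T}.\tag{6}$$

**Step 2: $A_a$ nearly converts $\mathsf S_0$ into $\mathsf S_a$.** On a block, $A_a=A_a(\omega)\rho$, where $\rho$ is diagonal, $\rho(\bot)=1$, and
$$\rho(z)^2=r_a(z)\,\frac{\min\{1,R/(\bar L_a(\omega)\bar r_a(z))\}}{\min\{1,R/\bar L_a(\omega)\}} .$$
The fraction lies in $[1/\bar r_a(z),1]$, so $\rho(z)$ lies between $1$ and $\sqrt{r_a(z)}$. Direct expansion gives
$$E_a:=S_aA_a-A_aS_0=A_a(\omega)\big[(\rho v_0-v_a)v_0^{\mathsf T}+v_a(v_0-\rho v_a)^{\mathsf T}\big].$$
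The vectors $\rho v_0-v_a$ and $v_0-\rho v_a$ vanish at $\bot$. On $Z$ their entries are $(\sqrt{r_a}-\rho)\sqrt\mu$ and $(\rho\sqrt{r_a}-1)\sqrt\mu$, respectively. Both are at most $|\phi_a|\sqrt\mu$ in absolute value.

*Indices with $\bar L_a(\omega)>R/B$.* Since $B\ge1$, we have $\min(\bar L_a(\omega),R)\ge R/B$. Therefore
$$\|E_a\|^2\le8\beta A_a(\omega)^2\le8\beta(B/R)^sF_a(\omega).$$

*Indices with $\bar L_a(\omega)\le R/B$.* Here $\rho=\sqrt{r_a}$ on $Z$. Thus $E_a=A_a(\omega)v_a\hat\phi_a^{\mathsf T}$ with $\hat\phi_a=\phi_a\sqrt\mu$, and $E_a^{\mathsf T}E_a=2A_a(\omega)^2\hat\phi_a\hat\phi_a^{\mathsf T}$. The operator $\frac1M\sum_aA_a(\omega)^2\hat\phi_a\hat\phi_a^{\mathsf T}$ has the same nonzero eigenvalues as the matrix with entries $\langle\phi_a,\phi_b\rangle A_b(\omega)^2/M$. The absolute row sums of this matrix are at most $\beta R/M+\lambda F(\omega)$.

Together, the two cases give $\frac1M\sum_aE_a^{\mathsf T}E_a\preceq\kappa F(\omega)I\preceq\kappa F$ on each block. Hence, for every $\Psi$,
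$$\frac1M\sum_a\|(\mathsf S_aA_a-A_a\mathsf S_0)\Psi\|^2\le\kappa\|\sqrt F\Psi\|^2 .\tag{7}$$

**Step 3: conclusion.** Let $\Delta=\big(\frac1M\sum_a\|\Psi^a-A_a\Psi^0\|^2\big)^{1/2}$. Initially $\Delta=0$, and the interleaved unitaries preserve $\Delta$. At each of the other gates,
$$\mathsf S_a\Psi^a-A_a\mathsf S_0\Psi^0=\mathsf S_a(\Psi^a-A_a\Psi^0)+(\mathsf S_aA_a-A_a\mathsf S_0)\Psi^0 .$$
By (6) and (7), the final value of $\Delta$ is at most $2Te^{4\Gamma T}\sqrt\kappa$. Let $\Pi_a$ project onto output $a$. It commutes with $A_a$, and $A_a^2\le R$, so
$$\sqrt p\le\Big(\frac1M\sum_a\|A_a\Pi_a\Psi^0\|^2\Big)^{1/2}+\Delta\le\sqrt{R/M}+\Delta .\qquad∎$$

## Appendix C. Lower bounds for stored training sets

**Parameters.** Let $D$ be uniform and $q\ge2$. Suppose that $M\ge q$ concepts satisfy $D(c_a=1)=1/q$ and $D(c_a=c_b=1)\le H/q^2$ for $a\ne b$, where $H\ge1$. Let $\mu_a$ label by $c_a$ and flip each label with probability exactly $\eta'\le1/4$.

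Put $\gamma=\eta'+(1-2\eta')/q\le1/2$. Under $\mu$, let $x\sim D$ and let $y$ be an independent $\mathrm{Bernoulli}(\gamma)$ bit. Then
$$\phi_a=(1-2\eta')\frac{(c_a(x)-1/q)(y-\gamma)}{\gamma(1-\gamma)},\qquad\langle\phi_a,\phi_b\rangle=\frac{(1-2\eta')^2\,\mathrm{Cov}(c_a,c_b)}{\gamma(1-\gamma)}.\tag{8}$$
We have $r_a\le1/\gamma$ everywhere, and $r_a\le1+2/q$ unless $c_a(x)=y=1$. For $s\le2$ this gives
$$0\le\xi_a\le\gamma^{-1-s}c_a(x)y+14/q .$$
Expanding the products yields $\langle\xi_a,\xi_b\rangle\le225H\gamma^{-1-2s}/q^2$ and $\|\xi_a\|^2\le225\gamma^{-1-2s}/q$. Theorem 3 therefore applies with
$$B=\frac1\gamma,\qquad\beta=\frac2{q\gamma},\qquad\Gamma=\frac{15\sqrt H}{q\gamma^{1/2+s}},\qquad R=(M/q)^{1/(1+s)}.\tag{9}$$

If $H\le q/2$ and $q\le1/(4\epsilon)$, distinct concepts differ on mass at least $1/q\ge4\epsilon$. A successful learner then identifies $a$.

**Proof of Theorem 2(b, c) for stored sets.** Let $q$ be a power of two in $(1/(8\epsilon),1/(4\epsilon)]$. On $X=\mathbb F_q^d\times\mathbb F_q$, define
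$$c_a(u,v)=\mathbb 1[v=a\cdot u],\qquad a\in\mathbb F_q^d .$$
Any $d+1$ points on one of these hyperplanes are linearly dependent. One of them then lies on every hyperplane containing the others, so the VC dimension is at most $d$. The concepts are pairwise independent, so $M=q^d$, $H=1$, and $\lambda=0$ by (8).

By (9), $R/M=R^{-s}/q$ and $4\kappa\le80\gamma^{-1-s}R^{-s}/q\le\Gamma^2qR^{-s}$. Theorem 3 gives
$$\sqrt p\le\sqrt{qR^{-s}}\,(1+\Gamma Te^{4\Gamma T})\le\sqrt{qR^{-s}}\;e^{5\Gamma T}.$$
Thus, for every $0<s\le2$, success probability $p\ge1/2$ requires
$$T\ge\frac{q\gamma^{1/2+s}}{150}\left[\Big(\frac{(d-1)s}{1+s}-1\Big)\log q-\log2\right].\tag{10}$$

Take any $\eta'\in[\eta/4,\eta]$. Then $\gamma\ge\eta/4+2\epsilon\ge\zeta/4$.

For (b), choose $s=1/\log(1/\zeta)\le1$. Then $\gamma^{1/2+s}=\Omega(\sqrt\zeta)$. The coefficient of $\log q$ in (10) is
$$\frac{d-1}{\log(e/\zeta)}-1\ge\frac d{3\log(e/\zeta)}\ge1,$$
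so $T=\Omega(\sqrt\zeta\,m^*)$.

For (c), choose $s=2$. The coefficient is $(2d-5)/3\ge d/9$, so $T=\Omega(\eta^{5/2}d\log(1/\epsilon)/\epsilon)$. Part (a) gives the matching upper bound. ∎

**Proof of Proposition 1.** For $\eta>2^{-16}$, the upper bound is (3). Otherwise apply Lemma 4 with $w\equiv1$ and noise bound $\max(\eta,\epsilon)$. In both cases, rescale $\epsilon$ and use Markov's inequality.

For the lower bound, use the hyperplanes with $\eta'=\eta$. The bounds on $r_a$ give $\mathrm{KL}(\mu_a\|\mu)\le(\log(1/\gamma)+2)/q$. By Fano's inequality, a learner with $n$ examples needs
$$n(\log(1/\gamma)+2)/q\ge\tfrac23d\log q-\log2 .$$
Hence $n=\Omega(m^*)$. ∎

**Proof of Corollary 1.** Constants here may depend on $n$ and $\eta$. Put $k=2^n-1$ and $q=km^2$, where $m$ is the largest integer with $q\le1/(4\epsilon)$. On $[m]^k\times[q]$, let $c_a(u,v)=\mathbb 1[v=a\cdot u]$ for $a\in[m]^k$, with arithmetic over the integers. Each concept has mass $1/q$. It belongs to $\mathcal V_n$: take $E=(I-\Pi)/2$, where $\Pi$ projects onto $(a,-1)$.

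Define the height of a nonzero integer vector $w$ as $\|w\|_\infty/\gcd(w)$. We claim that height $h\le m$ implies
$$\Pr_u[w\cdot u=0]\le2^{k-1}/(hm).$$
We may assume $\gcd(w)=1$ and $|w_1|=h$. Exactly $h^{k-2}$ residue vectors solve $\sum_{j\ge2}w_ju_j\equiv0\pmod h$. Each has probability at most $(2/h)^{k-1}$, and $u_1$ is determined by the other coordinates. This proves the claim.

The number of vectors in $[-m,m]^k$ of height at most $h_0$ is at most $\sum_{h\le h_0}O(h^{k-1})\,m/h=O(mh_0^{k-1})$. For a suitable $h_0=\Theta(mq^{-3/(k-1)})$, a greedy choice therefore gives $M=q^3$ vectors $a$ whose differences have height above $h_0$. For these, $H=O(q^{3/(k-1)})$, which is at most $q/2$ for small $\epsilon$.

Take $\eta'=\eta$ and $s=2$. Then (8) and (9) give $R=q^{2/3}$, $\Gamma=O(\sqrt H/q)$ and $\kappa=O(H/q^2)$. Theorem 3 forces $T=\Omega(q/\sqrt H)=\Omega(q^{1-3/(2k-2)})$. ∎

## Appendix D. Lower bounds for state preparation

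Let $T=Q(d,\epsilon,\eta)$ in the state-preparation model. We show that $4T$ queries to a stored set identify a random hyperplane $c_a$ with probability at least $1/2$, for some $\eta'\in[\eta/4,\eta]$. Parts (b) and (c) then follow from (10).

**Two ensembles.** Extend the domain to $X\times\{0,\dots,J\}$ by a tag that the concepts ignore. This preserves the VC dimension. Draw independent uniform $x_i\in X$ and $j_i\in[J]$, and set
$$|\psi\rangle=\frac1{\sqrt N}\sum_{i=1}^N|g_i\rangle,\qquad|g_i\rangle=|x_i,j_i\rangle|\sigma_i\rangle .$$
The label states $\sigma_i$ are drawn independently in one of two ways.

* **Ensemble I.** Draw $\eta_i$ uniformly from $\{0,\eta\}$. Put $|\sigma_i\rangle=\sqrt{1-\eta_i}\,|c_a(x_i)\rangle+\sqrt{\eta_i}\,|1-c_a(x_i)\rangle$.
* **Ensemble II.** Let $y_i$ be $c_a(x_i)$ flipped with probability $\eta'$. Let $|\sigma_i\rangle$ be a fixed pure state with Bloch vector $\big(\sqrt{\eta(1-\eta)},\,0,\,(-1)^{y_i}\sqrt{1-\eta+\eta^2}\big)$.

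Define $\eta'$ by $1-2\eta'=(1-\eta)/\sqrt{1-\eta+\eta^2}$. Then $4\eta'(1-\eta')=\eta/(1-\eta+\eta^2)$, which gives $\eta/4\le\eta'\le\eta$. Given $x_i$, both ensembles have mean Bloch vector
$$\big(\sqrt{\eta(1-\eta)},\,0,\,(-1)^{c_a(x_i)}(1-\eta)\big).$$
So, for each $a$, they have the same $\mathbb E|g_i\rangle\langle g_i|$.

Let the known initial state $|g_0\rangle$ have tag 0. Put $|\chi\rangle=(|g_0\rangle-|\psi\rangle)/\sqrt2$ and $U=I-2|\chi\rangle\langle\chi|$. When the tags are distinct, $U$ is unitary and maps $|g_0\rangle$ to $|\psi\rangle$. We first take $N$ large and then $J$ much larger, so repeated tags have negligible effect. Note that $T$ depends on neither.

**Step 1: the learner identifies $a$ in Ensemble I.** Here $|\psi\rangle$ is a valid input satisfying (1), with $D$ uniform on the points $(x_i,j_i)$. With probability at least $2/3$, the output $h$ errs on at most $\epsilon N$ of them. With probability $1-o(1)$, every other concept differs from $c_a$ on more than $3\epsilon N$ of them.

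The state does not depend on the order of its summands, so the first $m$ points act as a random test set for $h$. By Hoeffding's inequality, there is an $m$, independent of $N$ and $J$, such that choosing the concept closest to $h$ on this set adds at most $0.01$ to the failure probability.

Now resample those $m$ summands inside $|\psi\rangle$, while keeping the old test points. The state moves by at most $2\sqrt{m/N}$, so the law of $h$ changes by $O(T\sqrt{m/N})$ in total variation. The test points are now uniform and independent of $U$, and the algorithm can draw them itself. Hence a $T$-query algorithm outputs $a$ with probability at least $0.6$.

**Step 2: the ensembles are indistinguishable.** The following moment calculation resembles the analysis of random subset states [21]. By [22], $T$ controlled uses of $U=e^{-i\pi|\chi\rangle\langle\chi|}$ can be simulated with error $0.01$ from $t=O(T^2)$ copies of $|\chi\rangle$, in any dimension. It therefore suffices to compare $\mathbb E|\chi\rangle\langle\chi|^{\otimes t}$ in the two ensembles, for fixed $a$.

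Expand $|\chi\rangle^{\otimes t}$ in the products $|g_I\rangle$, for $I\in\{0,\dots,N\}^t$. Tuples that repeat a nonzero index have total squared norm at most $t^2/N$, and we discard them. Consider $\mathbb E|g_I\rangle\langle g_{I'}|$ for two remaining tuples.

If some nonzero index occurs in only one of them, the term contains the factor $\mathbb E|g_i\rangle$ or its adjoint. Because the tag is uniform, this factor has norm at most $J^{-1/2}$. Otherwise the term is, up to permuting tensor factors on each side, a product of copies of $|g_0\rangle\langle g_0|$ and $\mathbb E|g_i\rangle\langle g_i|$. Such a term is the same in both ensembles.

The trace distance is therefore $O(t/\sqrt N)+O_{N,t}(J^{-1/2})$. For large $N$ and $J$, the algorithm of Step 1 succeeds on Ensemble II with probability at least $1/2$.

**Step 3: a stored set simulates Ensemble II.** Choose the distinct tags privately. In a superposition over tags, compute $i$ from $j_i$, query $(x_i,y_i)$, and write $|x_i\rangle|\sigma_i\rangle$. Then undo the query and erase $i$. Running this on one branch prepares $|\chi\rangle$ with two queries and clean ancillas. The reflection $U=U^\dagger$ therefore costs four queries. This completes the reduction and the proof of Theorem 2. ∎
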